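**Stable extinction profiles are generic for the fast diffusion equation**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Dirichlet problem for the fast diffusion equation vanish in finite time along a profile that depends on the initial datum. For every smooth bounded domain and every Sobolev subcritical exponent, we show that a generic datum selects a profile of Morse index one. More precisely, the data whose profile has $k$ additional unstable modes lie in countably many Lipschitz graphs of codimension $k$. No nondegeneracy is assumed. Near nondegenerate profiles, the known exponential rate is exact for generic data.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain and let $\frac{(N-2)_+}{N+2}<m<1$. We consider bounded nonnegative solutions of
$$\partial_\tau w=\Delta w^m\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega. \tag{1.1}$$
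We put $p=1/m$, $u=w^m$ and $u_0=u(0)$. A nontrivial solution vanishes at a finite time $T=T(u_0)$. The change of variables
$$u(\tau)=\big((1-m)(T-\tau)\big)^{\frac1{p-1}}v(t),\qquad t=\frac1{p-1}\log\frac T{T-\tau},$$
leads to
$$\partial_t v^p=p\Delta v+pv^p,\qquad v(0)=\kappa(u_0)u_0,\qquad \kappa(u_0)=\big((1-m)T(u_0)\big)^{-\frac1{p-1}}. \tag{1.2}$$
By the work of Berryman and Holland [5], Feireisl and Simondon [15], and Bonforte, Grillo and Vázquez [7], there is a positive solution $V$ of
$$-\Delta V=V^p\ \text{ in }\Omega,\qquad V=0\ \text{ on }\partial\Omega, \tag{1.3}$$
such that
$$\|v(t)/V-1\|_{L^\infty}\to0\quad\text{as }t\to\infty. \tag{1.4}$$
We call $V$ the *profile* of $u_0$.

The dynamics near $V$ are governed by the eigenvalues $1=\mu_1<\mu_2\le\dots$ of the Dirichlet problem $-\Delta\varphi=\mu V^{p-1}\varphi$. The numbers $\lambda_j=\mu_j-p$ are the decay rates of the linearized equation. The *Morse index* $i(V)$ is the number of negative $\lambda_j$. It is at least one, since $\lambda_1=1-p$, but this first mode only changes the extinction time. We therefore call $V$ *stable* if $i(V)=1$. We call it *nondegenerate* if no $\lambda_j$ vanishes.

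Bonforte and Figalli [6] proved exponential convergence to nondegenerate profiles, at the rate of the first positive $\lambda_j$. Akagi and Maekawa [2] showed that this rate is attained by suitably prepared data when $V$ has least energy. In the general case, Jin and Xiong [18] obtained an algebraic rate, and Choi, McCann and Seis [10] proved a dichotomy between exponential and algebraic decay. Choi and Seis [11] then reduced the dynamics near $V$ to a finite-dimensional manifold.

These results take the profile as given. Problem (1.3) may have many solutions [12], and each of them is the profile of some datum. It is therefore natural to ask which profiles are actually observed. Akagi and Kajikiya [1] studied the Lyapunov stability of individual profiles. Instability in that sense does not prevent a profile from attracting a large set of data, and it says nothing about data far from the profile.

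To state our result, fix one solution $\Phi$ of (1.3) and let $G=(-\Delta)^{-1}$ be the Dirichlet Green operator. We use the separable Banach space
$$Y=\{G(\Phi^pg):g\in C(\overline\Omega)\},\qquad \|G(\Phi^pg)\|_Y=\|g\|_{L^\infty},$$
and its open subset $\mathcal U=\{u_0\in Y:\inf u_0/\Phi>0\}$. The space $Y$ contains $\Phi$ and $C_c^\infty(\Omega)$. Since $G\Phi^p=\Phi$, we have $\|u_0/\Phi\|_{L^\infty}\le\|u_0\|_Y$.

A *Lipschitz graph of codimension $k$* is a set $\{g+\psi(g):g\in Y'\}$. Here $Y=Y'\oplus F$, the subspace $Y'$ is closed, $\dim F=k$, and $\psi:Y'\to F$ is Lipschitz. A set has *codimension at least $k$* if it is covered by countably many such graphs.

**Theorem 1.1** (Generic selection). *Let $k\ge1$.*

1. *The set of data in $\mathcal U$ whose profile satisfies $i(V)\ge k+1$ has codimension at least $k$.*
2. *Outside a set of codimension at least one, every datum in $\mathcal U$ has a stable profile $V$. If this profile is nondegenerate, then moreover*
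$$\limsup_{t\to\infty}\frac1t\log\|v(t)/V-1\|_{L^\infty}=-\lambda_2(V).$$

A Lipschitz graph of positive codimension is closed. Every line with direction in a certain open cone meets it at most once. Hence the exceptional set is meagre, and it is null for every nondegenerate Gaussian measure on $Y$. The topological conclusion extends to continuous data.

**Corollary 1.2.** *In the cone of nontrivial nonnegative data $w_0\in C(\overline\Omega)$ vanishing on $\partial\Omega$, with the uniform topology, those with a stable profile form a dense $G_\delta$ set.*

In particular, if (1.3) has only one solution of Morse index one, then it is the profile of a generic solution of (1.1), however many other solutions there are. On an annulus, a generic profile is axially symmetric, because solutions of index one are foliated Schwarz symmetric [20].

The theorem falls short of what one would like to know on convex domains. There, Dancer [12] conjectured that (1.3) has only one solution. This was recently proved in the plane [4, 9], and it remains open for $N\ge3$. We do not settle it. Theorem 1.1 only shows that, for generic data, the classification of solutions of index one would suffice.

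The strategy combines a center-stable estimate with backward uniqueness, and it is classical for semilinear parabolic equations [16]. We also use the $H^{-1}$ formulation of Brezis [8], a cone condition of the kind familiar from inertial manifolds [19], and the logarithmic convexity argument of Bardos and Tartar [3]. The point specific to (1.1) is that, in $H^{-1}$, the equation for a difference of two solutions is a small form perturbation of the linearized equation as soon as the relative errors are small. We therefore need neither the truncation nor the gradient bounds used in [11].

*The paper is organized as follows:* Section 2 linearizes the flow along a solution and shows that the linearization has dense range. Section 3 constructs invariant cones and proves the main results.

## 2. Linearized problem

We use the comparison principle and the $L^1$ contraction for (1.1), see [21]. We also use the following regularity facts [14, 17]. The solution is smooth and positive in $\Omega\times(0,T)$. On every compact subinterval of $(0,T)$, the quotient $u/\Phi$ is bounded above and away from zero, and $\partial_\tau u/\Phi$ is bounded.

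If $u$ solves $\partial_\tau u^p=\Delta u$, then so does $\ell u(\ell^{1-p}\tau)$ for $\ell>0$. The solution of the differential equation in (1.2) with an arbitrary datum $v_0$ is
$$S_tv_0=e^tu(\sigma(t)),\qquad \sigma(t)=\tfrac p{p-1}\big(1-e^{-(p-1)t}\big), \tag{2.1}$$
where $u$ is the solution with $u(0)=v_0$.

**Lemma 2.1.** *Let $u_0\in\mathcal U$.*

1. *The map $\tau\mapsto u(\tau)/\Phi$ is continuous from $[0,T)$ to $L^\infty$, and $\partial_\tau u\le Cu$ on $(0,T)$.*
2. *The functions $T$ and $\kappa$ are Lipschitz near $u_0$ in $Y$. If $\tilde u_0\to u_0$ in $Y$, then $\tilde u/u\to1$ uniformly on $\Omega\times[0,T']$ for every $T'<T$.*

*Proof.* Since $u_0\in\mathcal U$, there is $\gamma>0$ with $|\Delta u_0|\le\frac p{p-1}\gamma u_0^p$. Then $(1+\gamma\tau)^{1/(p-1)}u_0$ is a supersolution, and $(1-\gamma\tau)_+^{1/(p-1)}u_0$ is a subsolution. This gives continuity at $\tau=0$. Continuity at later times is part of the regularity recalled above.

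For $s>0$ put $\ell=(1+\gamma s)^{1/(p-1)}$. Since $u(s)\le\ell u_0$, comparison gives $u(\tau+s)\le\ell u(\ell^{1-p}\tau)$. Differentiating at $s=0$, we find
$$(1+\gamma\tau)\,\partial_\tau u\le\frac\gamma{p-1}u.$$
This is a version of the Bénilan–Crandall inequality [13] that is regular at $\tau=0$.

If $\ell^{-1}u_0\le\tilde u_0\le\ell u_0$, then
$$\ell^{-1}u(\ell^{p-1}\tau)\le\tilde u(\tau)\le\ell u(\ell^{1-p}\tau),\qquad \ell^{1-p}\le T(\tilde u_0)/T(u_0)\le\ell^{p-1}.$$
For nearby data one can take $\ell=1+C\|\tilde u_0-u_0\|_Y$, with $C$ locally uniform. Together with (1), this proves (2). ∎

Let $H=H^{-1}(\Omega)$, with inner product $\langle\zeta,\eta\rangle=\int\zeta\,G\eta$ and norm $\|\cdot\|$. The space $\mathcal V=L^2(\Omega,\Phi^{1-p}dx)$ embeds densely and compactly into $H$. If $v$ and $\tilde v$ solve the differential equation in (1.2), then $\zeta=\tilde v^p-v^p$ satisfies
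$$\partial_t\zeta=\Delta(b\zeta)+p\zeta,\qquad b=p\,\frac{\tilde v-v}{\tilde v^p-v^p}. \tag{2.2}$$
By the mean value theorem, $b$ lies between $v^{1-p}$ and $\tilde v^{1-p}$. Equation (2.2) means that
$$\frac d{dt}\langle\zeta,\eta\rangle=-\int b\zeta\eta+p\langle\zeta,\eta\rangle\qquad\text{for all }\eta\in\mathcal V.$$

Suppose that $b$ is any measurable function comparable to $\Phi^{1-p}$ on $\Omega\times(0,t_0)$. Then the form $\int b\zeta\eta$ is bounded and coercive on $\mathcal V$. By Lions' theorem, each datum in $H$ gives a unique solution $\zeta\in C([0,t_0];H)\cap L^2(0,t_0;\mathcal V)$, and its norm is at most $C\|\zeta(0)\|$.

Let $\zeta'$ be the solution with the same datum and with coefficient $b(1+\epsilon)$, where $|\epsilon|\le\frac12$. Testing the equation for $\zeta'-\zeta$ with $\zeta'-\zeta$ and applying Young's and Gronwall's inequalities gives
$$\|\zeta'(t_0)-\zeta(t_0)\|\le C\|\epsilon\|_{L^\infty}\|\zeta(0)\|. \tag{2.3}$$

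Now fix $u_*\in\mathcal U$ and $t_0>0$. Let $v_*=\kappa(u_*)u_*$, and let $v(t)=S_tv_*$ be the rescaled solution. For $\varphi\in Y$, define $A\varphi=\zeta(t_0)$, where $\zeta$ solves (2.2) with
$$b=v^{1-p},\qquad \zeta(0)=pv_*^{p-1}\varphi.$$
The operator $A:Y\to H$ is linear and bounded.

**Lemma 2.2.** *As $v_0,\tilde v_0\to v_*$ in $Y$,*
$$(S_{t_0}\tilde v_0)^p-(S_{t_0}v_0)^p=A(\tilde v_0-v_0)+o(1)\|\tilde v_0-v_0\|_Y\quad\text{in }H.$$
*Moreover,*
$$Av_*=pe^{(p-1)t_0}\Big(v^p-\big(1-e^{-(p-1)t_0}\big)v^{p-1}\partial_tv\Big)\Big|_{t=t_0}. \tag{2.4}$$

*Proof.* By Lemma 2.1 and (2.1), the coefficient $b$ belonging to the pair $S_tv_0$, $S_t\tilde v_0$ satisfies $bv^{p-1}\to1$ uniformly on $\Omega\times[0,t_0]$. Also,
$$\big|\tilde v_0^p-v_0^p-pv_*^{p-1}(\tilde v_0-v_0)\big|\le o(1)\|\tilde v_0-v_0\|_Y\,\Phi^p.$$
The first claim follows from (2.3).

Let $u$ be the solution with datum $v_*$. Then $S_t(\ell v_*)=\ell e^tu(\ell^{1-p}\sigma(t))$. Since $(p-1)\sigma/\sigma'=e^{(p-1)t}-1$, the derivative of this expression at $\ell=1$ is
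$$v+\big(e^{(p-1)t}-1\big)(v-\partial_tv).$$
Multiplying by $pv^{p-1}$ gives (2.4). ∎

The next lemma shows that every mode at time $t_0$ can be excited by perturbing the initial datum.

**Lemma 2.3.** *The set $A(C_c^\infty(\Omega))$ is dense in $H$.*

*Proof.* Let $\eta_0\in H$ be orthogonal to this set. Put $\rho(s)=v(t_0-s)^{p-1}$, and solve
$$\partial_s\eta=\Delta(\eta/\rho)\ \text{ on }(0,t_0),\qquad \eta(0)=\eta_0.$$
For every solution $\zeta$ of (2.2) with $b=v^{1-p}$, the quantity $e^{-pt}\langle\zeta(t),\eta(t_0-t)\rangle$ is constant. Therefore $y=G\eta\in C([0,t_0];H_0^1)$ satisfies $\int v_*^{p-1}\varphi\,y(t_0)=0$ for all $\varphi\in C_c^\infty(\Omega)$. Hence $y(t_0)=0$.

Suppose that $\eta_0\ne0$. We have $\rho\,\partial_sy=-\eta=\Delta y$. Define
$$M=\int\rho y^2,\qquad D=\int|\nabla y|^2=-\int\rho y\,\partial_sy.$$
Both functions are continuous on $[0,t_0]$ and locally absolutely continuous on $[0,t_0)$. Lemma 2.1 and (2.1) give $\partial_s\rho\ge-C\rho$. Consequently,
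$$D'=-2\int\rho(\partial_sy)^2,\qquad M'\ge-2D-CM.$$
By the Cauchy–Schwarz inequality, $D^2\le M\int\rho(\partial_sy)^2$. As long as $M>0$, it follows that
$$\Big(\frac DM\Big)'\le\frac{-2M\int\rho(\partial_sy)^2+2D^2+CDM}{M^2}\le C\,\frac DM.$$
Thus $D/M$ stays bounded, and $M'\ge-C'M$. Since $M(0)>0$, we conclude that $M(t_0)>0$. This contradicts $y(t_0)=0$. ∎

## 3. Invariant cones

Let $V$ be a solution of (1.3). By Hopf's lemma, $V$ is comparable to $\Phi$. The form
$$a(\zeta,\eta)=\int V^{1-p}\zeta\eta,\qquad \zeta,\eta\in\mathcal V,$$
therefore defines a self-adjoint operator on $H$ with compact resolvent. An element $e$ is an eigenvector with eigenvalue $\mu$ precisely when $\varphi=V^{1-p}e$ solves $-\Delta\varphi=\mu V^{p-1}\varphi$ in $H_0^1$. Hence $H$ has an orthonormal basis $(e_j)$ with
$$a(e_i,e_j)=\mu_j\delta_{ij},\qquad e_1=V^p/\|V^p\|.$$

Fix $k\ge1$ and a real number $\beta$ such that
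$$\lambda_{k+1}<\beta<\lambda_{k+2}.$$
Let $P$ be the orthogonal projection onto the span of $e_1,\dots,e_{k+1}$. Choose $\epsilon>0$ with
$$(1+\epsilon)\mu_{k+1}\le p+\beta\le(1-\epsilon)\mu_{k+2}.$$
Put $\theta=1/(4\sqrt{k+1})$. Finally, choose $\delta=\delta(V,\beta)\in(0,1)$ so small that $|r-1|\le\delta$ implies
$$|r^{1-p}-1|\le\epsilon,\qquad |r^p-1|\le\theta/2. \tag{3.1}$$

For $n\in\mathbb N$, let $\mathcal E(V,\beta,n)$ be the set of $u_0\in\mathcal U$ whose rescaled solution satisfies
$$\|v(t)/V-1\|_{L^\infty}\le\delta\ \text{ for all }t\ge n,\qquad e^{\beta t}\|v(t)^p-V^p\|\to0.$$
If $\beta<0$, the second condition follows from the first. In that case the profile of $u_0$ need not be $V$ itself, which is what allows us to treat profiles that are not isolated.

### 3.1. The cone condition

**Lemma 3.1.** *Let $u_0,\tilde u_0\in\mathcal E(V,\beta,n)$, and let $\zeta=\tilde v^p-v^p$. Then*
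$$\|P\zeta(t)\|\le\|(1-P)\zeta(t)\|\qquad\text{for all }t\ge n.$$

*Proof.* Write $\zeta_-=P\zeta$ and $\zeta_+=\zeta-\zeta_-$. Put
$$Q=\|\zeta_-\|^2-\|\zeta_+\|^2,\qquad a_\pm=a(\zeta_\pm,\zeta_\pm).$$
By (3.1), the coefficient in (2.2) satisfies $|bV^{p-1}-1|\le\epsilon$ for $t\ge n$. The functions $\zeta_-$ and $\zeta_+$ are $a$-orthogonal. So both $\zeta$ and $\zeta_--\zeta_+$ have squared $a$-norm $a_-+a_+$. Testing (2.2) with $\zeta_--\zeta_+$ gives
$$\begin{aligned}
\tfrac12Q'&=pQ-\int b\,\zeta(\zeta_--\zeta_+)\\
&\ge pQ-(1+\epsilon)a_-+(1-\epsilon)a_+\\
&\ge pQ-(1+\epsilon)\mu_{k+1}\|\zeta_-\|^2+(1-\epsilon)\mu_{k+2}\|\zeta_+\|^2\\
&\ge-\beta Q.
\end{aligned}$$
Thus $e^{2\beta t}Q$ is nondecreasing on $[n,\infty)$. It tends to zero by the definition of $\mathcal E(V,\beta,n)$. Hence $Q\le0$. ∎

### 3.2. Lipschitz graphs

We now pull the cone condition back to the initial time. One of the $k+1$ low modes is used up by the normalization of the extinction time, and the other $k$ give the codimension.

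**Lemma 3.2.** *The set $\mathcal E(V,\beta,n)$ has codimension at least $k$.*

*Proof.* Since $Y$ is separable, it suffices to find a neighborhood of each $u_*\in\mathcal E(V,\beta,n)$ in which the set is contained in one Lipschitz graph. Let $v$ be the rescaled solution of $u_*$.

*Step 1. Choice of the time.* The energy
$$J(v)=\int\tfrac12|\nabla v|^2-\tfrac1{p+1}v^{p+1}$$
satisfies $\frac d{dt}J(v)=-\int v^{p-1}(\partial_tv)^2$. It is bounded below, because $v$ is bounded. Hence $v^{p-1}\partial_tv\to0$ in $L^2$, and thus in $H$, along a sequence of times tending to infinity.

By (3.1), we have $|v^p-V^p|\le\frac\theta2V^p$ for $t\ge n$. The Green function is positive, so $\|v^p-V^p\|\le\frac\theta2\|V^p\|$. In view of (2.4), we can choose $t_0\ge n$ and a multiple $\varphi_1$ of $u_*$ such that $\|A\varphi_1-e_1\|\le\theta$.

*Step 2. Choice of the directions.* By Lemma 2.3, there are $\varphi_2,\dots,\varphi_{k+1}\in C_c^\infty(\Omega)$ with $\|A\varphi_j-e_j\|\le\theta$. For $c\in\mathbb R^{k+1}$ and $f=\sum_jc_j\varphi_j$, we then have
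$$\Big\|Af-\sum_jc_je_j\Big\|\le\tfrac14|c|.$$
It follows that
$$\|PAf\|-\|(1-P)Af\|\ge\tfrac12|c|. \tag{3.2}$$
In particular, the $\varphi_j$ are linearly independent. Let $F$ be the span of $\varphi_2,\dots,\varphi_{k+1}$, and let $Y'$ be a closed complement of $F$ in $Y$.

*Step 3. The graph property.* Let $u_0,\tilde u_0\in\mathcal E(V,\beta,n)$ be close to $u_*$, and write
$$\tilde u_0-u_0=g+\sum_{j=2}^{k+1}d_j\varphi_j,\qquad g\in Y'.$$
Put $\kappa_*=\kappa(u_*)$. Since $\kappa$ is locally Lipschitz,
$$\kappa(\tilde u_0)\tilde u_0-\kappa(u_0)u_0=\kappa_*(\tilde u_0-u_0)+\big(\kappa(\tilde u_0)-\kappa(u_0)\big)u_*+o(1)\|\tilde u_0-u_0\|_Y.$$
Here $o(1)$ tends to zero as $u_0,\tilde u_0\to u_*$. The right-hand side equals
$$f+\kappa_*g+o(1)\|\tilde u_0-u_0\|_Y,$$
where $f=\sum_{j=1}^{k+1}c_j\varphi_j$ and $c_j=\kappa_*d_j$ for $j\ge2$.

Let $\zeta=\tilde v^p-v^p$ now denote the difference belonging to $u_0$ and $\tilde u_0$. Lemma 3.1, Lemma 2.2 and (3.2) yield
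$$0\ge\|P\zeta(t_0)\|-\|(1-P)\zeta(t_0)\|\ge\tfrac12\kappa_*|d|-C\|g\|_Y-o(1)\big(|d|+\|g\|_Y\big).$$
In a sufficiently small neighborhood of $u_*$, we obtain $|d|\le C'\|g\|_Y$. There, the $F$-component of a point of $\mathcal E(V,\beta,n)$ is a Lipschitz function of its $Y'$-component. Extending this function componentwise to all of $Y'$ gives the required graph. ∎

The last inequality remains true, with another constant, if some of the $\varphi_j$ are moved from $F$ to $Y'$. Hence $\mathcal E(V,\beta,n)$ also has codimension at least $k'$ for every $k'$ with $1\le k'\le k$.

### 3.3. Proof of main theorem

*Proof of Theorem 1.1.* (1) For every solution $V$ of (1.3) with $i(V)\ge k+1$, choose $\beta_V$ with $\lambda_{i(V)}<\beta_V<0$. By boundary regularity and Hopf's lemma, $V/\Phi$ extends to a positive function in $C(\overline\Omega)$. This space is separable. So there are countably many such solutions $V_j$ with the property that every solution $V$ of index at least $k+1$ satisfies
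$$\|V/V_j-1\|_{L^\infty}<\delta(V_j,\beta_{V_j})$$
for some $j$.

By (1.4), every datum with profile $V$ then belongs to $\mathcal E(V_j,\beta_{V_j},n)$ for some $n$. Lemma 3.2 applies with $i(V_j)-1\ge k$ in place of $k$, and the claim follows.

(2) By (1), the data with an unstable profile form a set of codimension at least one.

Nondegenerate solutions of (1.3) are isolated, so there are at most countably many of them. Let $V$ be one that is also stable. By [6], see also [10], every solution with profile $V$ satisfies
$$\limsup_{t\to\infty}\frac1t\log\|v(t)/V-1\|_{L^\infty}\le-\lambda_2(V).$$
Suppose that the inequality is strict. Since $\|v^p-V^p\|\le C\|v/V-1\|_{L^\infty}$, the datum lies in $\mathcal E(V,\beta,n)$ for some $n$ and some rational $\beta>\lambda_2(V)$ that is not an eigenvalue. At least two eigenvalues lie below $\beta$, so this set has codimension at least one by Lemma 3.2. There are only countably many triples $(V,\beta,n)$. ∎

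*Proof of Corollary 1.2.* Let $\mathcal C$ be the cone in the statement, and let $\mathcal N\subset\mathcal C$ be the set of data with an unstable profile.

*Step 1. Continuity.* The extinction time is lower semicontinuous on $\mathcal C$ by the $L^1$ contraction. The Sobolev inequality gives
$$\frac d{d\tau}\int w^{1+m}\le-c\Big(\int w^{1+m}\Big)^{\frac{2m}{1+m}}.$$
Thus the lifetime remaining at time $\tau$ is at most $C\|w(\tau)\|_{L^{1+m}}^{1-m}$.

Let $\tilde w_0\to w_0$ uniformly, and let $T$ be the extinction time of $w_0$. Then $\tilde w(T)$ is bounded and tends to zero in $L^1$. This proves upper semicontinuity. It follows that $w_0\mapsto v(t)^p$ is continuous from $\mathcal C$ to $L^1$ for each $t$.

*Step 2. The set $\mathcal N$ is an $F_\sigma$ set.* A profile $V$ is unstable exactly when the form
$$\int|\nabla\varphi|^2-pV^{p-1}\varphi^2$$
is negative definite on some two-dimensional subspace of $C_c^\infty(\Omega)$. This condition is open with respect to the $L^1$ norm of $V^p$.

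By separability, there are unstable profiles $V_j$ and radii $r_j>0$ with two properties. Every profile with $\|V^p-V_j^p\|_{L^1}\le r_j$ is unstable, and every unstable profile satisfies one of these inequalities strictly. Then
$$\mathcal N=\bigcup_{j,n}\big\{w_0\in\mathcal C:\ \|v(t)^p-V_j^p\|_{L^1}\le r_j\text{ for all }t\ge n\big\}.$$
Each of these sets is closed by Step 1.

*Step 3. Density.* The functions $\varphi+\varepsilon\Phi$, with $0\le\varphi\in C_c^\infty(\Omega)$ and $\varepsilon>0$, belong to $\mathcal U$. Their $p$-th powers are dense in $\mathcal C$. By Theorem 1.1 and Baire's theorem, the data with a stable profile are dense in $\mathcal U$ for the norm of $Y$. Hence $\mathcal C\setminus\mathcal N$ is dense in $\mathcal C$. ∎
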